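\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\fm{\mathfrak m}
\newcommand\dA{\hat{A}}
\renewcommand\O{\mathcal O}
\renewcommand\P{\mathbb P}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\tr{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Curves of prescribed multiplicity in abelian surfaces using the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honigs, McDonald and McDonald used the Fourier--Mukai transform and quadratic forms to show that $(1,d)$-polarized abelian surfaces of Picard rank $1$ contain curves with points of arbitrarily high multiplicity, of either parity, in the polarizing linear system as $d$ grows.

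In this paper, we prove their theorem using only linear algebra and the product rule. The proof gives multiplicity exactly $m$ whenever $d>m(m+1)/2$. We also give short proofs of their results on symmetric subschemes, replacing their computer calculation for $d=4$ by an identity valid for all $d$, and we correct their structure theorem for translation-invariant subschemes.
\end{abstract}

\maketitle

The singularities of genus $2$ curves on a general polarized abelian surface are tightly constrained: by work of Knutsen and Lelli-Chiesa \cite{KLC}, they have multiplicity at most $6$. Honigs, McDonald and McDonald recently showed that no such bound holds when the genus is unrestricted \cite[Theorem~0.3]{HMM}. For each $m$, they find infinitely many $d$ such that the polarizing linear system of every $(1,d)$-polarized abelian surface of Picard rank $1$ contains a curve with a point of even (resp.\ odd) multiplicity at least $m$. Their curves are supports of Fourier--Mukai transforms, and the multiplicities are estimated with quadratic forms on the $2$-torsion.

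Our main result is an elementary proof of this theorem, in a stronger form.

\begin{thm}\label{main}
Let $m\geq1$, and let $L$ be a polarizing line bundle of type $(1,d)$ on a complex abelian surface $A$. If $d>m(m+1)/2$, then $|L|$ contains a curve with a point of multiplicity exactly $m$.

In particular, for every $d>(m+1)(m+2)/2$, the system $|L|$ contains a curve with a point of even (resp.\ odd) multiplicity at least $m$. These curves are integral if $A$ has Picard rank $1$.
\end{thm}

The usual parameter count gives multiplicity at least $m$, but says nothing about parity. Two earlier methods can supply the parity. One is the theory of higher order embeddings by primitive line bundles, due to Bauer and Szemberg \cite{BS}. The other is to count even and odd theta functions separately, as in the appendix to \cite{Bauer}, which requires symmetric line bundles and the dimension formula for their eigenspaces. Our proof needs only the equality $h^0(L)=d$. We make the parameter count at a variable point, and then differentiate until the multiplicity is exactly $m$.

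This use of differentiation is classical. It underlies the Wronskian criterion and the relation between successive fundamental forms of a projective variety \cite{GH,MP}, and it is used to lower multiplicities in \cite{EKL}. Our contribution is to observe that it suffices here.

The other three theorems of \cite{HMM} concern the Fourier--Mukai construction itself, and we treat them as well, independently of Theorem~\ref{main}. Assume that $A$ has Picard rank $1$ and $d\geq2$. To a subscheme $Z\subset A$ of length $d$, the construction attaches a sheaf $\Psi(Z)$ on a curve $C_Z$ in the dual surface $\dA$. Let $\nu:\widetilde C_Z\to\dA$ be the map from the normalization, and let $g$ be the genus of $\widetilde C_Z$. With the notation of Section~\ref{sec.back}, put
\[
G_Z=\{s\in K(L)\mid t_s(Z)=Z\},\qquad K_Z=\{s\in A\mid \nu^*P_s\text{ is trivial}\}.
\]

\begin{thm}[{cf.\ \cite[Theorem~0.1]{HMM}}]\label{structure}
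Let $Z\in\Hilb^d_A$.
\begin{enumerate}[(a)]
\item If $t_s(Z)=Z$ and $s\notin K(L)$, then $t_{\phi_L(s)}$ is a nontrivial automorphism of $C_Z$.
\item We have $G_Z\subseteq K_Z$ and $g\leq d/|K_Z|+1\leq d/|G_Z|+1$. Moreover, $g=2$ if and only if $|K_Z|=d$, and this holds if $|G_Z|=d$.
\item If $(A,L)$ is general and $\nu$ is a point of the Severi variety of genus $g\geq3$, then $K_Z$ determines its irreducible component.
\end{enumerate}
\end{thm}

In \cite{HMM}, the ``only if'' in (b) and part (c) are stated with $G_Z$ in place of $K_Z$. In that form they are false (Example~\ref{counter}).

Next, suppose that $L$ and $Z$ are symmetric, that is, invariant under $\iota:a\mapsto-a$. For $a\in A[2]$, let $\tau_a$ be the trace of $\iota$ on $\O_{Z,a}$, which is $0$ if $a\notin Z$. For $x\in\dA[2]$, let $q_x$ be the quadratic form of $L\otimes P_x$, and set
\begin{equation}\label{bdef}
b(x)=\frac12\sum_{a\in A[2]}q_x(a)\Bigl(\tau_a-\frac14\Bigr).
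\end{equation}

\begin{thm}[{cf.\ \cite[Theorem~0.2]{HMM}}]\label{eigen}
Let $L$ and $Z\in\Hilb^d_A$ be symmetric.
\begin{enumerate}[(a)]
\item If $Z\in K_{d-1}A$, then $C_Z\in|\hat L|^{\varepsilon}$, where $\varepsilon=\det(\iota\mid H^0(L))\det(\iota\mid H^0(L|_Z))$.
\item For $x\in\dA[2]$, we have $|b(x)|\leq\dim\Psi(Z)\otimes k(x)\leq\mult_xC_Z$.
\item If $Z$ is an isolated fixed point of $\iota$ on $K_{d-1}A$, then both inequalities are equalities, $C_Z$ is smooth outside $\dA[2]$, and $\widetilde C_Z$ is hyperelliptic.
\end{enumerate}
\end{thm}

Part (c) answers all three parts of \cite[Question~1]{HMM} affirmatively. It also lets us settle the case $d=4$ by hand.

\begin{thm}[{cf.\ \cite[Theorem~0.4]{HMM}}]\label{140}
Let $d=4$ and let $L$ be symmetric. Among the $140$ isolated fixed points $Z\in K_3A$, the curve $C_Z$ is smooth and hyperelliptic in $64$ cases, has genus $3$ and two nodes in $72$ cases, and has genus $2$ and an ordinary triple point in $4$ cases. In every case the bounds of Theorem~\ref{eigen}(b) are attained, and
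\[
\Psi(Z)\simeq\nu_*\O(W+kH),\qquad 2k=g-2-\deg W,
\]
where $H$ is the hyperelliptic class and $W$ is the sum of the points of $\widetilde C_Z$ lying over $\{x\mid b(x)<0\}$.
\end{thm}

Section~\ref{sec.back} collects the published results that we use. We prove Theorem~\ref{main} in Section~\ref{sec.main}, which depends only on \S\ref{sec.pol}. Theorems~\ref{structure}, \ref{eigen} and~\ref{140} are proved in Sections~\ref{sec.trans}, \ref{sec.sym} and~\ref{sec.four}. We end with the counterexamples and a comparison with earlier constructions.

\section{Background on abelian surfaces}\label{sec.back}

\subsection{Polarizations}\label{sec.pol}
Let $L$ be an ample line bundle of type $(1,d)$ on a complex abelian surface $A$. Then $L^2=2d$, $h^0(L)=d$, and $L$ has no higher cohomology. The pullback of $L$ to the universal cover $\C^2$ is trivial, so sections of $L$ may be regarded as entire functions on $\C^2$, called theta functions \cite[Ch.~2--3]{BL}.

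If $A$ has Picard rank $1$, then the class of $L$ generates $\NS(A)$, so every curve in this class is integral. In that case $A$ contains no elliptic curve, so every integral curve in $A$ has geometric genus at least $2$.

\subsection{Fourier--Mukai and the sheaves $\Psi(Z)$}\label{sec.FM}
For a point $x$ of $\dA$ or of $A$, let $P_x$ be the corresponding line bundle on the other surface. Let $\phi_L(s)=t_s^*L\otimes L^{-1}$ and $K(L)=\ker\phi_L\simeq(\Z/d\Z)^2$. The Fourier--Mukai transform $\Phi:D(A)\to D(\dA)$ satisfies \cite[(3.1)]{Mukai}
\begin{equation}\label{exchange}
\Phi(\mathcal F\otimes P_y)\simeq t_y^*\Phi(\mathcal F),\qquad \Phi(t_s^*\mathcal F)\simeq\Phi(\mathcal F)\otimes P_{-s}.
\end{equation}
The line bundle $\hat L=\det\Phi(L)^{-1}$ is a polarization of type $(1,d)$ \cite{BLdual}.

In Sections~\ref{sec.trans}--\ref{sec.four}, we assume that $d\geq2$ and that $A$, hence $\dA$, has Picard rank $1$. The objects studied there are defined, as in \cite{HMM}, by a theorem of Yoshioka \cite[Prop.~3.5]{Yoshioka}. It states that $\Psi(Z)=\Phi(I_Z\otimes L)[1]$ is a sheaf, and that $(Z,y)\mapsto t_y^*\Psi(Z)$ identifies $\Hilb^d_A\times\dA$ with the moduli space of rank $1$ torsion-free sheaves of Euler characteristic $-1$ on curves in the N\'eron--Severi class of $\hat L$. We write $C_Z$ for the support of $\Psi(Z)$. It is an integral curve with $C_Z^2=2d$. The generalized Kummer variety $K_{d-1}A\subset\Hilb^d_A$ consists of the $Z$ whose points, counted with multiplicity, sum to $0$.

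\subsection{Quadratic forms}
A symmetric line bundle carries a unique action of $\iota$ that is trivial on the fiber at $0$. We call it the normalized action, and mark its eigenspaces with superscripts $\pm$. Let $L$ be symmetric. For $x\in\dA[2]$ and $a\in A[2]$, let $q_x(a)=\pm1$ be the scalar by which $\iota$ acts on the fiber of $L\otimes P_x$ at $a$. Then (see \cite[\S4.7]{BL})
\begin{equation}\label{quad}
q_x(a)=q_0(a)e_2(a,x),\qquad q_x(a+a')=q_x(a)q_x(a')e_L(a,a').
\end{equation}
Here $e_2:A[2]\times\dA[2]\to\{\pm1\}$ is the perfect Weil pairing, and $e_L=e_2(-,\phi_L(-))$ is alternating with radical $K(L)\cap A[2]$. Since $\det(1-d\iota)=4$ at each fixed point, the holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{lefschetz}
\tr\bigl(\iota\mid H^0(L\otimes P_x)\bigr)=\frac14\sum_{a\in A[2]}q_x(a).
\end{equation}

\section{Points of prescribed multiplicity and proof of Theorem~\ref{main}}\label{sec.main}

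For $\alpha=(\alpha_1,\alpha_2)$, we write $\partial^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}$ and $|\alpha|=\alpha_1+\alpha_2$.

\begin{lemma}\label{nogap}
Let $\theta_1,\dots,\theta_d$ be linearly independent entire functions on $\C^2$. If $d>m(m+1)/2$, then some $\C$-linear combination of them vanishes to order exactly $m$ at some point.
\end{lemma}

\begin{proof}
For a tuple $c=(c_1,\dots,c_d)$ of entire functions, put $c\cdot\partial^\alpha\theta=\sum_ic_i\,\partial^\alpha\theta_i$. Its value at a point $p$ is $(\partial^\alpha f_p)(p)$, where
\[
f_p=\sum_ic_i(p)\,\theta_i .
\]
Define the \emph{order} of $c$ to be the least $|\alpha|$ for which $c\cdot\partial^\alpha\theta$ is not identically zero. A nonzero tuple has finite order, because $f_p$ has a nonzero Taylor series at $p$ whenever $c(p)\neq0$. It suffices to find a tuple of order exactly $m$. Indeed, $f_p$ then vanishes to order exactly $m$ at any $p$ where some $c\cdot\partial^\alpha\theta$ with $|\alpha|=m$ is nonzero.

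The conditions $c\cdot\partial^\alpha\theta=0$ for $|\alpha|<m$ are $m(m+1)/2$ homogeneous linear equations in $d$ unknowns over the integral domain of entire functions. They therefore have a nonzero solution $c$, of some order $k\geq m$.

Suppose $k>m$. Differentiating the identities $c\cdot\partial^\alpha\theta=0$ gives
\[
(\partial_jc)\cdot\partial^\alpha\theta=-\,c\cdot\partial_j\partial^\alpha\theta\qquad\text{for }|\alpha|<k,\ j=1,2.
\]
The right side is zero when $|\alpha|<k-1$, and is nonzero for some $j$ and some $\alpha$ with $|\alpha|=k-1$. For this $j$, the tuple $\partial_jc$ has order $k-1$. Repeating this step, we reach order $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{nogap} to a basis of $H^0(A,L)$. Since $\C^2\to A$ is a local isomorphism, the resulting section defines a curve with a point of multiplicity $m$. For the second assertion, apply the first to $m$ and to $m+1$. Integrality was noted in \S\ref{sec.pol}.
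\end{proof}

\begin{rmk}
In Picard rank $1$, the theorem misses at most one multiplicity. Let $d\geq2$, and let $\mu$ be the largest integer with $\mu(\mu+1)/2<d$. The multiplicities $1,\dots,\mu$ all occur in $|L|$. Conversely, a curve in $|L|$ with a point of multiplicity $m$ has geometric genus between $2$ and $d+1-m(m-1)/2$, so $m\leq\mu+1$.
\end{rmk}

\section{Translation invariance and proof of Theorem~\ref{structure}}\label{sec.trans}

Here we follow the outline of \cite[\S2.2]{HMM}, keeping $G_Z$ and $K_Z$ apart. The passage to the normalization goes back to \cite[Lemma~2.1]{Beauville}, and the genus bound for a curve that lifts through an isogeny appears in \cite[\S2.1]{Zahariuc}.

\begin{proof}[Proof of Theorem~\ref{structure}]
(a) If $t_s(Z)=Z$, then $t_s^*(I_Z\otimes L)\simeq I_Z\otimes L\otimes P_{\phi_L(s)}$. By \eqref{exchange},
\begin{equation}\label{twist}
\Psi(Z)\otimes P_{-s}\simeq t_{\phi_L(s)}^*\Psi(Z).
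\end{equation}
Taking supports gives (a).

(b) Let $N$ be the line bundle $\nu^*\Psi(Z)/\text{torsion}$. For $s\in G_Z$, \eqref{twist} gives $N\otimes\nu^*P_{-s}\simeq N$, so $s\in K_Z$.

Write $\dA=\C^2/\Lambda$ and $\Lambda'=\nu_*H_1(\widetilde C_Z,\Z)$. The Jacobian of $\widetilde C_Z$ surjects onto $\dA$, so $\Lambda'$ has finite index $n$ in $\Lambda$. Under the identification $\Pic^0(\dA)=\Hom(\Lambda,U(1))$, the group $K_Z$ is the annihilator of $\Lambda'$. Thus $|K_Z|=n$, and $K_Z$ and $\Lambda'$ determine each other.

The maximal isogeny through which $\nu$ lifts is $A'=\C^2/\Lambda'\to\dA$. The image $\Gamma\subset A'$ of a lift maps birationally to $C_Z$, so the pullback of $C_Z$ is a sum of $n$ translates of $\Gamma$. Hence $n^2\Gamma^2=2dn$, and $g\leq p_a(\Gamma)=d/n+1$. As $g\geq2$, we have $n\leq d$, and $n=d$ forces $g=2$. In particular, $|G_Z|=d$ implies $n=d$. Conversely, if $g=2$, then $A'$ is the Jacobian and $\Gamma$ is a theta divisor, so $\Gamma^2=2$ and $n=d$.

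(c) The Severi variety parametrizes unramified maps from smooth genus $g$ curves with image in the class of $\hat L$. By \cite[Theorem~1.1]{Zahariuc}, for a general surface and $g\geq3$, two such maps lie in the same component exactly when they lift through the same maximal isogeny. We have just seen that this isogeny and $K_Z$ determine each other.
\end{proof}

\section{Symmetric subschemes and proof of Theorem~\ref{eigen}}\label{sec.sym}

In this section, $L$ and $Z$ are symmetric.

\subsection{An equation for $C_Z$}
Applying $\Phi$ to $0\to I_Z\otimes L\to L\to L|_Z\to0$ gives
\[
0\to E\xrightarrow{\ \rho\ }F\to\Psi(Z)\to0,
\]
where $E$ and $F$ are vector bundles of rank $d$ with fibers $E_x=H^0(L\otimes P_x)$ and $F_x=H^0((L\otimes P_x)|_Z)$. The fiber maps $\rho_x$ are the restriction maps studied in \cite{Gulbrandsen} and \cite[\S3.1]{HMM}, and the idea of comparing their eigenspaces comes from the latter. Since $\Psi(Z)$ has rank $1$ on $C_Z$, the divisor of $\det\rho$ is $C_Z$.

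The Poincar\'e bundle is symmetric, so the sequence is $\iota$-equivariant. As this bundle is trivial along $\{0\}\times\dA$, the actions on $E_x$ and $F_x$ for $x\in\dA[2]$ come from the normalized action on $L\otimes P_x$.

\begin{proof}[Proof of Theorem~\ref{eigen}(a),(b)]
(a) The bundle $F$ is an iterated extension of the $P_z$, for $z\in Z$ counted with multiplicity. These points sum to $0$, so $\det F$ is trivial. Thus $\det\rho$ is an invariant section of $\det F\otimes(\det E)^{-1}\simeq\hat L$, for an action that is multiplication by $\varepsilon$ on the fiber at $0$. For the normalized action, it therefore has eigenvalue $\varepsilon$.

(b) Points of $Z$ that are exchanged by $\iota$ contribute nothing to the trace on $F_x$, so this trace is $\sum_aq_x(a)\tau_a$. By \eqref{lefschetz} and the equality $\dim E_x=\dim F_x$,
\[
b(x)=\tfrac12\bigl(\tr(\iota\mid F_x)-\tr(\iota\mid E_x)\bigr)=\dim F_x^+-\dim E_x^+=\dim E_x^--\dim F_x^-.
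\]
So, if $b(x)\neq0$, the eigenspace of $\operatorname{coker}\rho_x=\Psi(Z)\otimes k(x)$ with the sign of $b(x)$ has dimension at least $|b(x)|$. For the second inequality, suppose that $\rho_x$ has corank $r$. In suitable frames, $r$ rows of $\rho$ vanish at $x$, so $\det\rho\in\fm_x^r$.
\end{proof}

\subsection{Isolated fixed points}
The fixed locus of $\iota$ on $K_{d-1}A$ is studied in \cite{KMO}. We need only the following fact.

\begin{lemma}\label{fat}
If $Z$ is an isolated fixed point of $\iota$ on $K_{d-1}A$, then $I_Z=\prod_{a\in A[2]}\fm_a^{n_a}$ for some $n_a\geq0$.
\end{lemma}

\begin{proof}
Parts of $Z$ supported at distinct points $z$ and $-z$ could be moved by opposite translations, so $Z$ is supported on $A[2]$. In linear coordinates centered at $a\in A[2]$, the connected group $\mathrm{GL}_2(\C)$ commutes with $\iota$, so it must fix the part of $Z$ at $a$. The ideal of this part is then homogeneous. It is a power of $\fm_a$, because each $\fm_a^i/\fm_a^{i+1}$ is an irreducible representation.
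\end{proof}

For such $Z$, we compute $\sum b(x)^2$ and compare it with the bound on multiplicities given by adjunction on the Kummer surface. The latter computation is familiar from the study of Seshadri constants; see \cite[\S3]{BGS}.

\begin{prop}\label{sharp}
Suppose $I_Z=\prod_{a\in A[2]}\fm_a^{n_a}$. Then
\begin{equation}\label{parseval}
\sum_{x\in\dA[2]}b(x)^2=2d+4,
\end{equation}
and the conclusions of Theorem~\ref{eigen}(c) hold. Moreover, $\widetilde C_Z/\iota\simeq\P^1$, and for $x\in C_Z\cap\dA[2]$ the involution acts on $\Psi(Z)\otimes k(x)$ by the sign of $b(x)$.
\end{prop}

\begin{proof}
We have $\tau_a=1-2+3-\cdots\pm n_a$, so $|\tau_a-\frac14|=(2n_a+1)/4$. By \eqref{quad} and orthogonality of characters, $\sum_xq_x(a)q_x(a')$ is $16$ if $a=a'$ and is $0$ otherwise. Squaring \eqref{bdef} and summing over $x$, we get
\[
\sum_xb(x)^2=4\sum_a\Bigl(\tau_a-\frac14\Bigr)^2=\sum_a\Bigl(n_a(n_a+1)+\frac14\Bigr)=2d+4.
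\]

Let $X$ be the blow-up of $\dA$ at $\dA[2]$, let $C'\subset X$ be the strict transform of $C_Z$, and put $m_x=\mult_xC_Z$. The curve $C'$ is $\iota$-invariant and is not fixed pointwise. It is therefore the pullback of an integral curve $D$ on the K3 surface $X/\iota$, and
\[
2d-\sum_xm_x^2=(C')^2=2D^2=4p_a(D)-4.
\]
By Theorem~\ref{eigen}(b),
\[
2d+4=\sum_xb(x)^2\leq\sum_xm_x^2=2d+4-4p_a(D).
\]
Hence $D\simeq\P^1$ and $|b(x)|=\dim\Psi(Z)\otimes k(x)=m_x$ for all $x$. In particular, the eigenspace found in the proof of (b) is the whole fiber. Finally, $C'\to D$ has degree $2$ and is \'etale away from the exceptional curves. So $\widetilde C_Z$ is hyperelliptic and $C_Z$ is smooth outside $\dA[2]$.
\end{proof}

Lemma~\ref{fat} and Proposition~\ref{sharp} together prove Theorem~\ref{eigen}(c).

\section{Polarizations of type $(1,4)$}\label{sec.four}

\subsection{Proof of Theorem~\ref{140}}
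Let $d=4$. By Lemma~\ref{fat}, an isolated fixed point $Z$ has local lengths $1,1,1,1$ or $3,1$. The second case is excluded because the points must sum to $0$. Four distinct points of $A[2]$ with sum $0$ form a coset $a_0+T$ of a subgroup $T$ of order $4$. Conversely, each such coset is an isolated fixed point, since $\iota$ acts by $-1$ on its tangent space. There are $35$ choices of $T$, and so $140$ choices of $Z$.

Let $R=K(L)\cap A[2]$, a group of order $4$, so that $G_Z=T\cap R$. Following \cite{HMM}, we say that $Z$ has Type 1, 2 or 3 if $G_Z$ has order $1$, $2$ or $4$. The group $R$ has $16$ complements in $A[2]$, so the types account for $16$, $18$ and $1$ subgroups $T$, and for $64$, $72$ and $4$ subschemes $Z$.

\subsubsection*{The multiplicities}
Write $b=b_1-b_0$, where
\[
b_1(x)=\frac12\sum_{a\in Z}q_x(a),\qquad b_0(x)=\frac18\sum_{a\in A[2]}q_x(a).
\]
By \eqref{quad}, the product of the four values of $q_x$ on a coset of a subgroup $\langle s,t\rangle$ of order $4$ is $e_L(s,t)$. When this product is $-1$, the four values sum to $\pm2$.

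The restriction $q_x|_R$ is a character, which is trivial exactly when $x$ lies in a certain coset $B$ of the annihilator $R^\perp\subset\dA[2]$. Thus $|B|=4$ and $b_0=0$ outside $B$. For $x\in B$, the form $q_x$ descends to $A[2]/R$, where $e_L$ is nondegenerate, so $b_0(x)=\pm1$.

In Type 1, $e_L$ is nondegenerate on $T$, so $b_1=\pm1$ everywhere. Hence $|b|=1$ at the twelve points outside $B$. Since $\sum b(x)^2=12$ by \eqref{parseval}, $b$ vanishes on $B$.

In Types 2 and 3, $e_L$ is trivial on $T$, so $t\mapsto q_x(a_0+t)/q_x(a_0)$ is a character of $T$. Thus $b_1=\pm2$ on a coset $B'$ of $T^\perp$ and $b_1=0$ elsewhere. It follows that $b$ is odd on $B$, is $\pm2$ on $B'\setminus B$, and is zero elsewhere. In Type 2 we have $B'\neq B$, since $T\neq R$. In Type 3 the character is $q_x|_R$, so $B'=B$. The equality $\sum b(x)^2=12$ now leaves one possibility in each case:
\[
\begin{array}{c|c|c}
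\text{Type}&\text{nonzero values of }m_x=|b(x)|&p_a(C')=5-\sum\binom{m_x}{2}\\[2pt]\hline
1&1\text{ (twelve times)}&5\\
2&2,2,1,1,1,1&3\\
3&3,1,1,1&2
\end{array}
\]

\subsubsection*{The curves}
We claim that the strict transform $C'$ is smooth. In Type 1, $C_Z$ is already smooth by Proposition~\ref{sharp}. In Type 3, a singular point of $C'$ would give $g\leq1$, which is impossible. In Type 2, choose $s\in T\setminus R$. By Theorem~\ref{structure}(a), translation by $\phi_L(s)\in\dA[2]$ induces a fixed-point-free involution of $C'$. So the singular points of $C'$ come in pairs, and a pair would again give $g\leq1$.

Thus $C'=\widetilde C_Z$, and the table gives its genus. The fixed points of $\iota$ on $C'$ are its intersections with the exceptional curves. At such a point, $\iota$ acts by $-1$ on the tangent line to $C'$ and by $+1$ on the tangent line to the exceptional curve. The intersections are therefore transverse, so the singularities of $C_Z$ are ordinary.

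\subsubsection*{The sheaves}
We use a standard argument for maximally generated modules (cf.\ \cite{BHU}). Let $M$ be the stalk of $\Psi(Z)$ at $x\in C_Z\cap\dA[2]$. Choose local parameters $u,v$ at $x$ such that $u=0$ is not tangent to $C_Z$. Since $M$ is torsion-free of rank $1$,
\[
\dim M/uM=\dim\O_{C_Z,x}/(u)=m_x=\dim M/\fm_xM,
\]
where the last equality is Proposition~\ref{sharp}. Hence $\fm_xM=uM$, and $M$ is a module over $\O_{C_Z,x}[v/u]=(\nu_*\O_{C'})_x$. It follows that $\Psi(Z)=\nu_*N$ for an equivariant line bundle $N$ on $C'$.

The fiber of $N$ at a point over $x$ is a quotient of $M/\fm_xM$, so $\iota$ acts on it by the sign of $b(x)$. Therefore $\iota$ acts trivially on the fiber of $N(-W)$ at every fixed point, and $N(-W)$ descends to $C'/\iota\simeq\P^1$. This gives $N\simeq\O(W+kH)$ for some $k$. Finally, $\chi(N)=-1$ gives $\deg N=g-2$, which determines $k$. \qed

\subsection{Examples and remarks}

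\begin{example}\label{counter}
The group $G_Z$ cannot replace $K_Z$ in the ``only if'' of Theorem~\ref{structure}(b), or in (c). To see this, let $d\geq2$ and let $C\subset\dA$ be any curve in the class of $\hat L$. Choose a line bundle on $C$ of Euler characteristic $-1$. By \S\ref{sec.FM}, it is a translate of $\Psi(Z')$ for some $Z'$. If $s\in G_{Z'}$, then $P_s|_C$ is trivial by \eqref{twist}. But for $s\neq0$, both outer terms of the exact sequence
\[
H^0(P_s)\to H^0(P_s|_C)\to H^1(P_s(-C))
\]
vanish. So \emph{every} curve in the class is a translate of some $C_{Z'}$ with $G_{Z'}=0$.

First take $C=C_Z$, where $Z$ is a subgroup of $K(L)$ of order $d$. Then $C_{Z'}$ has genus $2$, although $|G_{Z'}|=1$. Next take $d=4$, a general $(A,L)$, and two subschemes $Z$ of Type 2 with different groups $G_Z$. Their curves are nodal of genus $3$, and the genus bound forces $K_Z=G_Z$. They therefore lie in different components of the Severi variety, as do their translates $C_{Z'}$, although both groups $G_{Z'}$ are trivial.
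\end{example}

\begin{rmk}
Proposition~\ref{sharp} also gives the exact multiplicities of the curves in \cite[\S4]{HMM}. There $Z$ consists of four or six points of $A[2]$, each thickened with the same odd $n_a=n$, and $q_x=1$ at these points. In the first family $\sum_{a\in A[2]}q_x(a)=-8$, so the multiplicity at $x$ is $n+2$. In the second family this sum is $0$, so the multiplicity is $3(n+1)/2$. To make the latter even, one should take $n\equiv3\pmod 4$ rather than $n\equiv1\pmod4$.
\end{rmk}

\begin{rmk}
Bor\'owka, Grossi and Shatsila \cite{BoGS} use theta functions to construct and count hyperelliptic curves with nodes at $2$-torsion points, on very general $(1,d)$-polarized surfaces with $d\leq15$. Proposition~\ref{sharp} holds for every $d\geq2$ and every surface of Picard rank $1$, but it does not assert that the singularities are ordinary. We have proved that only in the setting of Theorem~\ref{140}.
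\end{rmk}

\begin{thebibliography}{HMM26}

\bibitem[AB68]{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: II. Applications}, Ann. of Math. 88 (1968).

\bibitem[Bau98]{Bauer} Th.~Bauer, \emph{Seshadri constants and periods of polarized abelian varieties}, with an appendix by Th.~Bauer and T.~Szemberg, Math. Ann. 312 (1998).

\bibitem[BGS18]{BGS} Th.~Bauer, F.~F. Grimm and M.~Schmidt, \emph{On the integrality of Seshadri constants of abelian surfaces}, arXiv:1805.05413.

\bibitem[BS97]{BS} Th.~Bauer and T.~Szemberg, \emph{Primitive higher order embeddings of abelian surfaces}, Trans. Amer. Math. Soc. 349 (1997), 1675--1683.

\bibitem[Bea99]{Beauville} A.~Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. 97 (1999).

\bibitem[BL99]{BLdual} Ch.~Birkenhake and H.~Lange, \emph{The dual polarization of an abelian variety}, Arch. Math. 73 (1999).

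\bibitem[BL04]{BL} Ch.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BGS26]{BoGS} P.~Bor\'owka, P.~Grossi and A.~Shatsila, \emph{Hyperelliptic curves on $(1,d)$ abelian surfaces for $d\leq15$}, arXiv:2610.40989.

\bibitem[BHU87]{BHU} J.~Brennan, J.~Herzog and B.~Ulrich, \emph{Maximally generated Cohen--Macaulay modules}, Math. Scand. 61 (1987).

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).

\bibitem[Gul07]{Gulbrandsen} M.~G. Gulbrandsen, \emph{Lagrangian fibrations on generalized Kummer varieties}, Bull. Soc. Math. France 135 (2007).

\bibitem[HMM26]{HMM} K.~Honigs, G.~McDonald and P.~M. McDonald, \emph{An approach to curves in abelian surfaces using Fourier--Mukai and quadratic forms}, arXiv:2608.23779.

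\bibitem[KMO22]{KMO} L.~Kamenova, G.~Mongardi and A.~Oblomkov, \emph{Symplectic involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, Bull. Lond. Math. Soc. 54 (2022); erratum, 2025.

\bibitem[KLC19]{KLC} A.~L. Knutsen and M.~Lelli-Chiesa, \emph{Genus two curves on abelian surfaces}, arXiv:1901.07603.

\bibitem[MP24]{MP} R.~Mallavibarrena and R.~Piene, \emph{On fundamental forms and osculating bundles}, arXiv:2411.07882.

\bibitem[Muk81]{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Yos01]{Yoshioka} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Zah18]{Zahariuc} A.~Zahariuc, \emph{The Severi problem for abelian surfaces in the primitive case}, arXiv:1811.01281.

\end{thebibliography}

\end{document}
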